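# Onset law and mode selection at delayed Hopf bifurcations in a multimode stochastic model of reed musical instruments

Claude

*Autonomous unpublished manuscript*

**Abstract.** A reed instrument model with any number of acoustic modes is studied when the blowing pressure increases at a small rate $\epsilon$ and the source contains white noise. Bergeot and Vergez predicted the dynamic bifurcation points of the one-mode model after averaging and linearizing it. Here the nonlinear, non-averaged equations are treated rigorously. Under a non-resonance condition of finite order, the modal amplitudes are shown to be asymptotically independent Rice variables up to the onset of sound. Their parameters are explicit in terms of the input impedance. This gives the law of the onset, uniformly from the noiseless to the noise-dominated regime. For one mode, it corrects both earlier predictions, in particular by a factor of two in the noise-induced mean square amplitude. For two modes, the one with the higher static threshold can emerge first, and does so in an explicit, bounded window of noise levels. The selection probabilities at both edges of the window are computed.

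## List of main symbols

- $\gamma$, $\epsilon$, $\nu$: blowing pressure, its rate of increase, noise level.
- $Z$, $Y=1/Z$: input impedance and admittance.
- $\lambda_n$, $a_n$, $\hat\gamma_n$: eigenvalue, growth rate and static threshold of eigenmode $n$.
- $x_n$, $r$: amplitude of eigenmode $n$, detection level.
- $\tau$, $J$: onset pressure, first eigenmode to reach $r$.
- $\mathcal D_n$, $\mathcal S_n$: deterministic and stochastic parts of the mean square amplitude.

## 1. Introduction

When the blowing pressure of a reed instrument is raised slowly, sound appears later than the static Hopf bifurcation predicts. Bergeot and Vergez [1] studied this delay in a one-mode model forced by white noise. They applied stochastic averaging, discarded a noise-induced drift, and linearized. This gave one dynamic bifurcation point for negligible noise (Regime I) and another for weak but dominant noise (Regime II). The approximations were checked numerically, and the inclusion of further modes was proposed as the next step. Later work treats a one-dimensional reed model with bistability [2]. Simulations of a saxophone model show that the attack can influence which regime is played [3].

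The deterministic theory of delayed Hopf bifurcations is due to Neishtadt [4]. His recent paper [5] locates the maximal delay when one pair of eigenvalues becomes unstable. With noise, Kuske [6] derived asymptotic densities, and Berglund and Gentz [7, 8] proved pathwise bounds on the delay. In laser physics, passage times have long been computed by replacing the noise with a Gaussian initial amplitude [9, 10]. The same approximation gives selection odds in two-mode amplitude equations (see [11, App. C]). To our knowledge, no earlier result establishes the onset law for an unreduced system with several unstable modes.

That problem has a difficulty which is absent for one mode. At the static thresholds the amplitudes may be exponentially small in $1/\epsilon$, and exponentially different from one another. A coupling of any algebraic order in $\epsilon$ could then decide which mode emerges, so no finite order of averaging suffices. We remove the couplings exactly, using integration in complex time as in [4, 12] and a Poincaré–Dulac normal form. The pathwise estimates follow the method of [7, 8].

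Section 2 presents the model and the assumptions. Section 3 derives the slow dynamics. The main result, Theorem 1, is stated and proved in Section 4. Section 5 compares it with [1] and applies it to mode selection. Two appendices verify the assumptions.

## 2. Multimode reed instrument model with a white noise forcing

### 2.1 Equations of motion

Let $\gamma=\gamma_0+\epsilon t$ run through $I=[\gamma_0,\gamma_f]\subset(0,1]$. In dimensionless time, the mouthpiece pressure $p=\sum_{l=1}^Np_l$ obeys

$$\ddot p_l+d_l\dot p_l+\omega_l^2p_l=F_l\big[u_p(p,\gamma)\dot p+\chi\epsilon\,u_\gamma(p,\gamma)+\nu\xi_t\big].\tag{1}$$

Here $\xi_t$ is a single unit white noise, $F_l>0$, $0\le d_l<2\omega_l$, and the $\omega_l$ are distinct. The flow $u$ is the Bernoulli law $\zeta(1-\gamma+p)\sqrt{\gamma-p}$ or its cubic Taylor polynomial in $p$. In both cases, at $p=0$,

$$u_p=-u_\gamma=c(\gamma):=\zeta\frac{3\gamma-1}{2\sqrt\gamma},\qquad u_{p\gamma}=-u_{pp}=c'(\gamma).$$

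The choice $\chi=1$ keeps the full time derivative of the flow. The model of [1] is the cubic one with $N=1$ and $\chi=0$.

Put $v_l=\dot p_l$, $v=\sum v_l$ and $X=(p_l,v_l)_l$. Let $g$ be the vector with components $(0,F_l)_l$. With $\gamma$ as time, (1) becomes

$$\epsilon\,dX=\big[M(\gamma)X+(u_p-c)\,v\,g+\chi\epsilon\,u_\gamma\,g\big]d\gamma+\nu\sqrt\epsilon\,g\,dW,\tag{2}$$

where $M(\gamma)$ is the Jacobian matrix of the frozen system at $X=0$. Solutions are stopped if they leave a fixed small neighborhood of $0$.

### 2.2 Eigenmodes

Let $P_l(\lambda)=\lambda^2+d_l\lambda+\omega_l^2$ and $Z(\lambda)=\sum_lF_l\lambda/P_l(\lambda)$. The $P_l$ are pairwise coprime, so the eigenvalues of $M$ are the roots of $Y(\lambda)=c(\gamma)$. Let $e(\lambda)$ have components $p_l=F_l\lambda Y/P_l$ and $v_l=\lambda p_l$. Then $\sum p_l=1$ and

$$(\lambda-M)e(\lambda)=\lambda\,(Y(\lambda)-c)\,g.$$

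For a simple eigenvalue $\lambda_j$, put $e_j=e(\lambda_j)$, and let $e_j^*$ be the left eigenvector with $e_j^*e_j=1$. Differentiate the identity once and twice in $\lambda$ and apply $e_j^*$. With $Y'$ and $Y''$ evaluated at $\lambda_j$, this gives

$$\beta_j:=e_j^*g=\frac1{\lambda_jY'},\qquad e_j^*\frac{de_j}{d\gamma}=\lambda_j'\Big(\frac1{\lambda_j}+\frac{Y''}{2Y'}\Big),\qquad\lambda_j'=\frac{c'}{Y'}.\tag{3}$$

### 2.3 Assumptions

Fix $\theta>0$ and an integer $q\ge1$, and consider the rhombus

$$D=\{\gamma\in\mathbb C:\ |\mathrm{Im}\,\gamma|\le\theta\min(\mathrm{Re}\,\gamma-\gamma_0,\ \gamma_f-\mathrm{Re}\,\gamma)\}.$$

The eigenvalues are assumed simple on $D$ and non-real on $I$. They are labelled holomorphically $\lambda_{\pm1},\dots,\lambda_{\pm N}$, with $\lambda_{-n}=\overline{\lambda_n}$ and $\mathrm{Im}\,\lambda_n>0$ on $I$. For a multi-index $k\in\mathbb N^{2N}$, call $(j,k)$ *trivial* if $k_j=k_{-j}+1$ and $k_i=k_{-i}$ for $i\ne\pm j$.

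**(H1)** For every non-trivial $(j,k)$ with $0\le|k|\le q$, the function $\Lambda=\lambda_j-k\cdot\lambda$ satisfies $|\mathrm{Re}\,\Lambda|<\theta|\mathrm{Im}\,\Lambda|$ on $D$.

**(H2)** Each $a_n=\mathrm{Re}\,\lambda_n$ either has exactly one zero $\hat\gamma_n$ in $I$, which is interior and has $a_n'(\hat\gamma_n)>0$, or is negative on $I$, in which case $\hat\gamma_n=\infty$. The modes are ordered so that $\hat\gamma_1\le\hat\gamma_2\le\dots$, and $\hat\gamma_1<\infty$.

The last assumption relates $q$ to the spread of the growth rates. Set

$$A_n(\gamma,s)=\int_s^\gamma a_n,\qquad B_n(\gamma)=\int_{\gamma_0}^\gamma\max(a_n,0).$$

For $\alpha,\kappa\in(0,\infty]$, define

$$\psi_n(\gamma)=\min\{\alpha-A_n(\gamma,\gamma_0),\ \kappa-B_n(\gamma)\},\qquad\psi=\min_n\psi_n.$$

When $\psi$ vanishes in $I$, let $\Gamma$ be its first zero. The *competition index* $\rho$ is the least number $\ge1$ such that, for all such $\alpha,\kappa$ and all $n$,

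$$A_n(\gamma,s)+\psi(\gamma)\le\rho\,\psi(s)\qquad(\gamma_0\le s\le\gamma\le\Gamma).\tag{4}$$

**(H3)** $q+1>\rho$.

None of these assumptions involves $\epsilon$ or $\nu$. Appendix A shows that $\rho$ is always finite, and that $\rho=1$ if $a_n\le a_1$ for all $n$. Appendix B verifies (H1)–(H3) for the numerical parameters of [1], and for weakly coupled instruments with any number of rationally independent frequencies. When $\rho<2$ one may take $q=1$, which allows exactly harmonic frequencies.

Below, $b$ and $C$ denote positive constants independent of $\epsilon$, which may change from line to line.

## 3. Equations governing the slow dynamics

Let $\mathcal H$ be the space of functions continuous on $D$ and holomorphic inside, with the supremum norm.

**Lemma 1.** *Let $\Lambda\in\mathcal H$ satisfy the inequality in (H1), and let $\Lambda_\epsilon=\Lambda+O(\epsilon)$ in $\mathcal H$. For small $\epsilon$, the equation $\epsilon\varphi'=\Lambda_\epsilon\varphi+f$ has a solution $\varphi\in\mathcal H$ that is linear in $f\in\mathcal H$ and satisfies $\|\varphi\|+\|\epsilon\varphi'\|\le C\|f\|$.*

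*Proof.* The function $\mathrm{Im}\,\Lambda$ has constant sign. Let $\gamma_v$ be the lower vertex of $D$ if this sign is positive, and the upper vertex otherwise. Set

$$\varphi(\gamma)=\frac1\epsilon\int_{\gamma_v}^\gamma\exp\Big(\frac1\epsilon\int_s^\gamma\Lambda_\epsilon\Big)f(s)\,ds.$$

Along the segment from $\gamma_v$ to $\gamma$ one has $|\mathrm{Im}\,ds|\ge\theta|\mathrm{Re}\,ds|$. Hence $\mathrm{Re}(\Lambda_\epsilon\,ds)\le-b|ds|$ and $|\varphi|\le\|f\|/b$. The equation then bounds $\epsilon\varphi'$. ∎

Let $X_1(\gamma)$ have components $(-\chi cF_l/\omega_l^2,\,0)_l$, and define

$$\mu_j=\lambda_j'\Big(\frac{\chi-1}{\lambda_j}-\frac{Y''(\lambda_j)}{2Y'(\lambda_j)}+\chi Z'(0)\,c\Big).$$

**Proposition 1.** *Assume (H1). For small $\epsilon$ there are complex coordinates $w(X,\gamma)$ on a fixed neighborhood of $X=0$ such that*

$$e_j^*(X-\epsilon X_1)=w_j+O(\chi\epsilon^2+\epsilon|w|+|w|^2),\tag{5}$$

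*and (2) becomes*

$$\epsilon\,dw_j=\big[(\lambda_j+\epsilon\mu_j+\epsilon^2\varsigma_j+\pi_j)w_j+O(|w|^{q+1}+\nu^2)\big]d\gamma+\nu\sqrt\epsilon\,\big[\beta_j+O(\epsilon+|w|)\big]dW.\tag{6}$$

*Here $\varsigma_j=O(1)$ and $\pi_j=O(|w|^2)$, and $\pi_j=0$ if $q\le2$.*

*Proof.* We first transform the noiseless equation on $D$, degree by degree. Write $V=(e_j)_j$ and $\Lambda^0=\mathrm{diag}(\lambda_j)$.

*Degree zero.* Since $MX_1=\chi cg$, the substitution $X=\epsilon X_1+V\hat z$ gives $\epsilon\hat z'=\Lambda^0\hat z+f(\hat z)$. Here $f(0)=O(\chi\epsilon^2)$, and $f$ has Lipschitz constant $O(\epsilon)$ on the ball $\|\hat z\|\le\epsilon$. By Lemma 1 and the contraction principle, there is an exact solution $\bar X=\epsilon X_1+O(\chi\epsilon^2)$.

The Jacobian matrix along $\bar X$ is $M+\epsilon M_1+O(\epsilon^2)$. Since $Z'(0)=\sum F_l/\omega_l^2$,

$$M_1X=\chi\,(Z'(0)cc'\,v+c'p)\,g.$$

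*Degree one.* In the variables $V^{-1}(X-\bar X)$, the linear part is $\Lambda^0+\epsilon U$, with $U=V^{-1}M_1V-V^{-1}V'+O(\epsilon)$. By (3), $U_{jj}=\mu_j+O(\epsilon)$. Set $V^{-1}(X-\bar X)=(\mathrm{Id}+H)z$, where $H$ has zero diagonal. The linear part for $z$ is diagonal, with entries $\Lambda_j=\lambda_j+\epsilon(U+UH)_{jj}$, provided that

$$\epsilon H_{ij}'=(\lambda_i-\lambda_j)H_{ij}+\epsilon\big[(U+UH)_{ij}-H_{ij}(U+UH)_{jj}\big]\qquad(i\ne j).$$

Lemma 1 turns this system into a contraction on $\|H\|\le1$. Its fixed point is $O(\epsilon)$, so $\Lambda_j=\lambda_j+\epsilon\mu_j+O(\epsilon^2)$.

*Degrees $2,\dots,q$, in turn.* Let $f_{j,k}z^k$ be a term of equation $j$ with $(j,k)$ non-trivial. Replace $z_j$ by $z_j+\varphi_{j,k}z^k$, where Lemma 1 is used to solve

$$\epsilon\varphi_{j,k}'=\Big(\Lambda_j-\sum_ik_i\Lambda_i\Big)\varphi_{j,k}-f_{j,k}.$$

This removes the term exactly and changes only higher degrees. Both $\varphi_{j,k}$ and $\epsilon\varphi_{j,k}'$ are bounded. The change of variables, its inverse and the new vector field are therefore uniformly bounded on a fixed ball.

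The remaining nonlinear terms of degree at most $q$ are trivial. They have degree at least three and contain the factor $w_j$, so they form $\pi_jw_j$.

Finally, restrict to $I$ and apply Itô's formula. The noise coefficient is $e_j^*g+O(\epsilon+|w|)$, and the Itô correction in the bracket is $O(\nu^2)$. ∎

## 4. Analytical expression of the onset law

### 4.1 Main result

Since $p=2\sum_n\mathrm{Re}(e_n^*X)$, the amplitude of eigenmode $n$ in the pressure is $x_n=2|e_n^*X|$.

**Definition.** For a detection level $r>0$, the *onset* is

$$\tau=\inf\{\gamma\ge\hat\gamma_1:\ \max_nx_n(\gamma)\ge r\},$$

and $J$ is the first index attaining this maximum at $\tau$.

The initial condition is $X(\gamma_0)=\epsilon X_1(\gamma_0)+x_0\Xi$. Here $\Xi$ is a fixed real vector with $e_n^*(\gamma_0)\Xi\ne0$ for all $n$. We write $x_{n,0}=2x_0|e_n^*(\gamma_0)\Xi|$. A start from rest is included. It corresponds to $x_0=0$ if $\chi=0$, and to $x_0=\epsilon$, $\Xi=-X_1(\gamma_0)$ if $\chi=1$ and $\gamma_0\ne1/3$.

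Define the gain of mode $n$ by

$$G_n(\gamma,s)=\frac{K_n(\gamma)}{K_n(s)}\,e^{A_n(\gamma,s)/\epsilon},\qquad K_n(\gamma)=\frac{|\lambda_n|^{\chi-1}}{|Y'(\lambda_n)|^{1/2}}\exp\Big(\chi Z'(0)\int_{\gamma_0}^\gamma c\,a_n'\Big).$$

Then set

$$\mathcal D_n(\gamma)=x_{n,0}^2\,G_n(\gamma,\gamma_0)^2,\qquad\mathcal S_n(\gamma)=4\nu^2|\beta_n(\hat\gamma_n)|^2\sqrt{\frac{\pi}{\epsilon\,a_n'(\hat\gamma_n)}}\;G_n(\gamma,\hat\gamma_n)^2,\tag{7}$$

with $\mathcal S_n(\gamma)=0$ for $\gamma<\hat\gamma_n$. The *dynamic bifurcation point* $\hat\gamma^{\rm dyn}$ is the first $\gamma\ge\hat\gamma_1$ at which $\max_n(\mathcal D_n+\mathcal S_n)$ reaches $r^2$.

A standard complex Gaussian variable is one with density $\pi^{-1}e^{-|z|^2}$.

**Theorem 1.** *Assume (H1)–(H3). Fix $0<\delta<1/4$ and put $\bar q=\min(q,2)$. Let $x_0,\nu,r$ depend on $\epsilon$ in any way such that $\hat\gamma^{\rm dyn}\le\gamma_f-\delta$ and*

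$$\chi\epsilon\le x_0\le r,\qquad0\le\nu\le\epsilon^{1/4+\delta}r,\qquad\epsilon^{1-\delta}\le r,\qquad r^{\bar q}\le\epsilon^\delta(\hat\gamma^{\rm dyn}-\hat\gamma_1).\tag{8}$$

*Then there are independent standard complex Gaussian variables $\mathcal N_1,\dots,\mathcal N_N$ with the following property. Put*

$$\hat x_n(\gamma)=\big|\sqrt{\mathcal D_n(\gamma)}+\sqrt{\mathcal S_n(\gamma)}\,\mathcal N_n\big|.$$

*With probability tending to one as $\epsilon\to0$, uniformly in the parameters, $\tau<\gamma_f$ and*

$$|x_n(\gamma)-\hat x_n(\gamma)|\le\epsilon^{\delta/3}r\qquad\text{for all }n\text{ and all }\gamma\in[\hat\gamma_1,\tau].\tag{9}$$

The bound on $\nu$ is, up to $\epsilon^\delta$, the boundary of order $r\epsilon^{1/4}$ between Regimes II and III in [1]. The last condition in (8) places $r$ below the level of nonlinear saturation.

For $\gamma\ge\hat\gamma_1$, (7) and the first two conditions in (8) give $\mathcal D_n+\mathcal S_n\le C\epsilon^{2\delta}r^2e^{C(\gamma-\hat\gamma_1)^2/\epsilon}$. Hence

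$$(\hat\gamma^{\rm dyn}-\hat\gamma_1)^2\ge b\,\epsilon\log(1/\epsilon).\tag{10}$$

In particular, for $q\ge2$ the choice $r=\epsilon^{1/4+\delta}$ is admissible, and it covers all noise levels $0\le\nu\le\epsilon^{1/2+2\delta}$.

### 4.2 Proof of Theorem 1

Put $L=\log(1/\epsilon)$. The symbol $\tilde O$ denotes a bound up to a constant times a fixed power of $L$. Throughout, $n=|j|$.

**Step 1: deterministic envelope.** Let $\eta=\nu\epsilon^{-1/4}$ and $R=L^2r$. In Section 2.3 take $\alpha=\epsilon\log(R/x_0)$ and $\kappa=\epsilon\log(R/\eta)$. Set

$$m_n=Re^{-\psi_n/\epsilon}=\max\{x_0e^{A_n(\gamma,\gamma_0)/\epsilon},\ \eta e^{B_n(\gamma)/\epsilon}\},\qquad m=\max_nm_n.$$

For $\gamma\ge\hat\gamma_n$, the quantities $\mathcal D_n+\mathcal S_n$ and $m_n^2$ agree up to constant factors. For $\hat\gamma_1\le\gamma\le\hat\gamma_n$ one has $m_n\le\epsilon^\delta r$.

It follows that $m\le Cr$ up to $\hat\gamma^{\rm dyn}$. The mode that defines $\hat\gamma^{\rm dyn}$ is past its threshold, and it gains a factor at least $e^{b/\epsilon}$ before $\gamma_f$. So $m$ first reaches $R$ at some $\Gamma\in(\hat\gamma^{\rm dyn},\gamma_f)$. Put $y=\Gamma-\hat\gamma_1$.

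Lemma 2 in Appendix A gives $\kappa\ge by^2$. Together with (8), this yields

$$R=\tilde O(\epsilon^{\delta/2}),\qquad\frac{\eta^{\bar q}}{\sqrt\epsilon}\le\frac{R^{\bar q}e^{-by^2/\epsilon}}{\sqrt\epsilon}\le C\frac{R^{\bar q}}y=\tilde O(\epsilon^\delta).\tag{11}$$

Let $\mathcal F=\{s\le\hat\gamma_1:m(s)=\eta\}$. Outside $\mathcal F$, one has $m(s)\le Re^{-b(s-\gamma_0)/\epsilon}$ for $s\le\hat\gamma_1$. By Lemma 2, $m(s)\le Re^{-by(\Gamma-s)/\epsilon}$ for $\hat\gamma_1\le s\le\Gamma$. Therefore, for each fixed $\mu>0$,

$$\frac1\epsilon\int_{[\gamma_0,\Gamma]\setminus\mathcal F}(m/R)^\mu\,ds\le\frac Cy.\tag{12}$$

**Step 2: stochastic integrals.** Let $E_j(\gamma,s)=\exp\int_s^\gamma(\lambda_j/\epsilon+\mu_j)$. Since $\mathrm{Re}\,\mu_j=K_n'/K_n$, we have $|E_j|=G_n$.

By (H2), for $s\le\gamma$,

- $A_n(\gamma,s)\le-b(\gamma-s)^2$ if $\gamma\le\hat\gamma_n$;
- $A_n(\gamma,s)\le B_n(\gamma)-b(s-\hat\gamma_n)^2$ if $\gamma\ge\hat\gamma_n$.

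Thus

$$\int_{\gamma_0}^\gamma G_n(\gamma,s)^i\,ds\le C\sqrt\epsilon\,e^{iB_n(\gamma)/\epsilon}\qquad(i=1,2).\tag{13}$$

Let $\phi$ be progressively measurable with $|\phi|\le\varrho$, a deterministic bound. We claim that, outside an event of probability $C\epsilon^{-1}e^{-bL^2}$,

$$\Big|\frac\nu{\sqrt\epsilon}\int_{\gamma_0}^\gamma E_j(\gamma,s)\phi_s\,dW_s\Big|\le L\varrho\,\eta\,e^{B_n(\gamma)/\epsilon}\qquad\text{for all }\gamma\in I.\tag{14}$$

Cut $I$ into $O(1/\epsilon)$ cells of length at most $\epsilon$. On a cell with right end $\gamma'$, the expression is the bounded factor $E_j(\gamma,\gamma')$ times a martingale. By (13), the bracket of this martingale is at most $C\varrho^2\eta^2e^{2B_n(\gamma')/\epsilon}$. The exponential martingale inequality and a union bound give (14).

For $s\ge\gamma\ge\hat\gamma_n$ one has $A_n(\gamma,s)\le-b(s-\gamma)^2$. The same argument, applied to the time-reversed Brownian motion, therefore gives

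$$\Big|\frac\nu{\sqrt\epsilon}\int_\gamma^{\gamma_f}E_n(\gamma,s)\beta_n\,dW_s\Big|\le L\eta\qquad\text{for all }\gamma\ge\hat\gamma_n.\tag{15}$$

**Step 3: nonlinear terms.** Define the Gaussian process

$$w_j^0(\gamma)=x_0\,e_j^*(\gamma_0)\Xi\;E_j(\gamma,\gamma_0)+\frac\nu{\sqrt\epsilon}\int_{\gamma_0}^\gamma E_j(\gamma,s)\beta_j\,dW_s.$$

By (14), $|w^0|\le CLm$ with probability tending to one. Let $\Gamma_*$ be the smaller of $\Gamma$ and the first time at which $|w|=L^2m$. For $\gamma\le\Gamma_*$, put

$$\Pi_j(\gamma)=\epsilon\int_{\gamma_0}^\gamma\varsigma_j\,ds+\frac1\epsilon\int_{[\gamma_0,\gamma]\setminus\mathcal F}\pi_j\,ds.$$

By (11) and (12), $\Pi_j=\tilde O(\epsilon^\delta)$. By (6), the process $\tilde w_j=e^{-\Pi_j}w_j$ solves

$$\epsilon\,d\tilde w_j=\big[(\lambda_j+\epsilon\mu_j)\tilde w_j+f_j\big]d\gamma+\nu\sqrt\epsilon\,(\beta_j+\phi_j)\,dW.$$

Here $\phi_j=\tilde O(\epsilon^{\delta/2})$. Moreover $f_j=\tilde O(\nu^2+\eta^{\bar q+1})$ on $\mathcal F$, and $f_j=\tilde O(\nu^2+m^{q+1})$ outside $\mathcal F$.

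Inequality (4) gives

$$G_n(\gamma,s)\,m(s)^{q+1}\le C\,m(\gamma)\,R^q\,(m(s)/R)^{q+1-\rho}.$$

The last exponent is positive by (H3). Using (11)–(13) and $\nu^2=\eta^2\sqrt\epsilon$, we obtain

$$\frac1\epsilon\int_{\gamma_0}^\gamma G_n(\gamma,s)|f_j|\,ds=\tilde O\Big(\eta+\frac{\eta^{\bar q}}{\sqrt\epsilon}+\frac{R^q}y\Big)m(\gamma)=\tilde O(\epsilon^\delta)\,m(\gamma).$$

The contribution of $\phi_j$, extended by zero after $\Gamma_*$, is bounded by (14). By (5), $w_j(\gamma_0)=x_0\big(e_j^*\Xi+O(\epsilon+x_0)\big)$. Variation of constants now gives, with probability tending to one,

$$w=w^0+\tilde O(\epsilon^{\delta/2})\,m\qquad\text{on }[\gamma_0,\Gamma_*].$$

Thus $|w|\le CLm<L^2m$ on this interval, which forces $\Gamma_*=\Gamma$. By (5) and (8),

$$x_n=2|w_n^0|+\tilde O(\epsilon^{\delta/2})\,r\qquad\text{on }[\gamma_0,\Gamma].\tag{16}$$

**Step 4: independence of the modes.** We may assume $\nu>0$, since otherwise $2|w_n^0|=\hat x_n$. For $\gamma<\hat\gamma_n$, (14) gives $2|w_n^0|=\hat x_n+O(L\eta)$. For $\gamma\ge\hat\gamma_n$, (15) gives

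$$w_n^0(\gamma)=E_n(\gamma,\hat\gamma_n)\big[x_0\,e_n^*\Xi\,E_n(\hat\gamma_n,\gamma_0)+\Sigma_n\big]+O(L\eta),$$

where

$$\Sigma_n=\frac\nu{\sqrt\epsilon}\int_IE_n(\hat\gamma_n,s)\beta_n\,dW_s.$$

Laplace's method yields $4\,\mathbb E|\Sigma_n|^2=\mathcal S_n(\hat\gamma_n)(1+O(\sqrt\epsilon))$, which is of order $\eta^2$.

The other covariances are $\mathbb E\,\Sigma_n\Sigma_{n'}$ and, for $n\ne n'$, $\mathbb E\,\Sigma_n\overline{\Sigma_{n'}}$. Each has the form $\nu^2\epsilon^{-1}\int_Ife^{-\Psi/\epsilon}\,ds$, with $f$ smooth and independent of $\epsilon$, and $\mathrm{Re}\,\Psi\ge0$. The derivative $\Psi'$ is $\lambda_n+\lambda_{n'}$ or $\lambda_n+\overline{\lambda_{n'}}$, and its imaginary part does not vanish by (H1). One integration by parts bounds these covariances by $C\nu^2=C\eta^2\sqrt\epsilon$.

The real covariance matrix of the variables $2\Sigma_n/\sqrt{\mathcal S_n(\hat\gamma_n)}$ is thus within $O(\sqrt\epsilon)$ of that of independent standard complex Gaussians. Normalizing by its inverse square root gives exactly independent standard variables $\mathcal N_n$ with

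$$2\Sigma_n=\sqrt{\mathcal S_n(\hat\gamma_n)}\,\big(\mathcal N_n+O(\sqrt\epsilon\,|\mathcal N|)\big).$$

The phase of the deterministic term is absorbed by rotating $\mathcal N_n$. On the event $|\mathcal N|\le L$, (16) becomes $x_n=\hat x_n+\tilde O(\epsilon^{\delta/2})r$ on $[\hat\gamma_1,\Gamma]$.

**Step 5: the onset precedes $\Gamma$.** On the disc of radius $\frac14\sqrt{\mathcal D_n+\mathcal S_n}$ about $0$, the density of $\sqrt{\mathcal D_n}+\sqrt{\mathcal S_n}\,\mathcal N_n$ is at most $C/(\mathcal D_n+\mathcal S_n)$. Hence

$$\mathbb P\big(\hat x_n\le z\sqrt{\mathcal D_n+\mathcal S_n}\big)\le Cz^2\qquad(0<z\le1/4).\tag{17}$$

At $\Gamma$, some mode has $\mathcal D_n+\mathcal S_n\ge bL^4r^2$. For that mode, $\hat x_n(\Gamma)>2r$ with probability $1-O(L^{-4})$. Therefore $\tau<\Gamma$, and (9) follows. ∎

### 4.3 Distribution of the onset

Let $\tau_n^\pm$ be the first $\gamma\ge\hat\gamma_1$ at which $\hat x_n$ reaches $r_\pm=(1\pm\epsilon^{\delta/3})r$. On the event $|\mathcal N|\le L$, the function $\hat x_n$ stays below $r/2$ on $[\hat\gamma_1,\hat\gamma_n+\sqrt\epsilon]$. Afterwards it increases, because it is a constant multiple of $G_n(\gamma,\hat\gamma_n)$. By (9), with probability tending to one,

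$$\min_n\tau_n^-\le\tau_J^-\le\tau\le\min_n\tau_n^+.\tag{18}$$

**Corollary 1.** *In the setting of Theorem 1, suppose that $\mathcal D_n(\hat\gamma_n)\le C\mathcal S_n(\hat\gamma_n)$ whenever $\hat\gamma_n<\infty$. Then, uniformly in $\gamma\in[\hat\gamma_1,\gamma_f]$,*

$$\mathbb P(\tau>\gamma)=\prod_{n:\,\hat\gamma_n\le\gamma}\ \int_0^{r^2}\frac{e^{-(z+\mathcal D_n)/\mathcal S_n}}{\mathcal S_n}\,I_0\Big(\frac{2\sqrt{z\mathcal D_n}}{\mathcal S_n}\Big)dz+o(1),$$

*where $I_0$ is the modified Bessel function. If moreover all these ratios $\mathcal D_n/\mathcal S_n$ tend to zero, then*

$$\mathbb P(\tau>\gamma)=\prod_{n:\,\hat\gamma_n\le\gamma}\big(1-e^{-r^2/\mathcal S_n(\gamma)}\big)+o(1).\tag{19}$$

*Proof.* By (18) and monotonicity, $\mathbb P(\tau>\gamma)$ lies between the two products $\prod_n\mathbb P(\hat x_n(\gamma)<r_\pm)$, up to $o(1)$. The density of $\log|z+\mathcal N_n|$ is bounded uniformly for bounded $z$, so $r_\pm$ may be replaced by $r$. The integrand is the density of $\hat x_n^2$. Finally, $z+\mathcal N_n$ tends to $\mathcal N_n$ in total variation as $z\to0$, which gives (19). ∎

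## 5. Comparison with the one-mode predictions, and mode selection

### 5.1 One mode

Take $N=1$, $\chi=0$ and $\omega_1=1$, and drop the mode index. The growth rate $a=(F_1c-d_1)/2$ is the one used in [1], and the noise level there is $\sigma=F_1\nu/\sqrt2$. Since $|\lambda|=1$ and $|Y'(\lambda)|=2\sqrt{1-a^2}/F_1$, (7) reads

$$\mathcal D=x_{1,0}^2\sqrt{\frac{1-a(\gamma_0)^2}{1-a(\gamma)^2}}\;e^{2A(\gamma,\gamma_0)/\epsilon},\qquad\mathcal S=\frac{2}{\sqrt{1-a(\gamma)^2}}\;\sigma^2\sqrt{\frac\pi{\epsilon a'(\hat\gamma_1)}}\;e^{2A(\gamma,\hat\gamma_1)/\epsilon}.$$

The expressions in [1] lack the square root in $\mathcal D$ and the factor $2/\sqrt{1-a^2}$ in $\mathcal S$.

The factor $2$ does not disappear for weak coupling. It comes from the drift $\sigma^2/(2x)$ discarded in [1]. At the amplitude $\sigma\epsilon^{-1/4}$ reached near the static threshold, that drift is as large as the retained terms.

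**Corollary 2.** *In this case, under the assumptions of Theorem 1, the following hold.*

*Regime I. If $\mathcal S/\mathcal D\to0$, then, in probability,*

$$A(\tau,\gamma_0)=\epsilon\log\frac r{x_{1,0}}+\frac\epsilon4\log\frac{1-a(\tau)^2}{1-a(\gamma_0)^2}+o(\epsilon).$$

*Regime II. If $\mathcal D/\mathcal S\to0$, then for every real $z$,*

$$\mathbb P\Big(\frac{2a(\hat\gamma^{\rm dyn})}\epsilon\,(\tau-\hat\gamma^{\rm dyn})\le z\Big)\to\exp(-e^{-z}).$$

*Proof.* In Regime I, (9) gives $\mathcal D(\tau)/r^2\to1$ in probability, and one takes logarithms. In Regime II, (10) implies that $\mathcal S=r^2e^{z+o(1)}$ at $\gamma=\hat\gamma^{\rm dyn}+\epsilon z/(2a(\hat\gamma^{\rm dyn}))$. Then (19) applies. ∎

In Regime II, the more accurate of the two predictions in [1] therefore exceeds $\hat\gamma^{\rm dyn}$ by

$$\frac\epsilon{2a}\Big(\log\frac2{\sqrt{1-a^2}}+o(1)\Big),\qquad a=a(\hat\gamma^{\rm dyn}).$$

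This is of the same order as the fluctuations of $\tau$. Between the two regimes, Corollary 1 gives the crossover law.

### 5.2 Two competing modes

Let $N=2$. Suppose that $\hat\gamma_1<\hat\gamma_2$ and that $a_2-a_1$ vanishes exactly once in $I$. Suppose also that there is $T\in(\hat\gamma_1,\gamma_f)$ with

$$A_1(T,\gamma_0)=0,\qquad A_2(T,\gamma_0)<0,\qquad B_2(T)>B_1(T).\tag{20}$$

Appendix B gives an open set of instruments that satisfy these conditions and (H1)–(H3). The difference $B_2-B_1$ has a unique zero $\gamma_*$ in $(\hat\gamma_1,T)$, where it passes from negative to positive. Put $\kappa_-=B_2(\gamma_*)$ and $\kappa_+=B_2(T)$, so that $0<\kappa_-<\kappa_+$.

**Corollary 3.** *In the setting of Theorem 1, let $\epsilon\log x_0\to0$ and $\epsilon\log(1/\nu)\to\kappa_0\in[0,\infty]$. Then*

$$\mathbb P(J=2)\to\begin{cases}0&\text{if }\kappa_0<\kappa_-,\\1&\text{if }\kappa_-<\kappa_0<\kappa_+,\\0&\text{if }\kappa_0>\kappa_+.\end{cases}$$

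*If $\kappa_0=\kappa_-$, let $T_2$ solve $\mathcal S_2(T_2)=r^2$. Then*

$$\mathbb P(J=2)=1-\int_0^\infty\exp\Big(-z-\frac{r^2}{\mathcal S_1(T_2)}\,z^{a_1(\gamma_*)/a_2(\gamma_*)}\Big)dz+o(1).$$

*If $\kappa_0=\kappa_+$, let $T_1>\hat\gamma_1$ solve $\mathcal D_1(T_1)=r^2$. Then*

$$\mathbb P(J=2)=e^{-r^2/\mathcal S_2(T_1)}+o(1).$$

*Proof.* For $\gamma\ge\hat\gamma_n$, the ratio $\hat x_n/\sqrt{\mathcal D_n+\mathcal S_n}$ does not depend on $\gamma$, and its logarithm is tight by (17). So, uniformly and in probability,

$$\epsilon\log(\hat x_n/r)\to\max\{A_n(\gamma,\gamma_0),\ B_n(\gamma)-\kappa_0\}.$$

By (18), the mode for which this limit first reaches zero is selected. Both $A_n(\cdot,\gamma_0)$ are negative on $(\gamma_0,T)$. There are three cases.

- If $\kappa_0<\kappa_-$, then $B_1$ reaches $\kappa_0$ before $B_2$ does.
- If $\kappa_-<\kappa_0<\kappa_+$, then $B_2$ reaches $\kappa_0$ first, and before $T$.
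- If $\kappa_0>\kappa_+$, neither does so by $T$. There $A_1(\cdot,\gamma_0)$ vanishes while $A_2(\cdot,\gamma_0)$ is negative.

Now let $\kappa_0=\kappa_-$. Both ratios $\mathcal D_n/\mathcal S_n$ tend to zero, and $T_2\to\gamma_*$. For bounded $z$,

$$\mathcal S_n(T_2+\epsilon z)=\mathcal S_n(T_2)\,e^{2a_n(\gamma_*)z+o(1)}.$$

When $\hat x_2$ reaches $r_\pm$, one therefore has $\hat x_1^2=\mathcal S_1(T_2)|\mathcal N_1|^2|\mathcal N_2|^{-2a_1/a_2}(1+o(1))$ in probability. Up to an event of vanishing probability, $J=2$ exactly when this is less than $r^2$. The $|\mathcal N_n|^2$ are independent standard exponential variables, which gives the integral.

Finally let $\kappa_0=\kappa_+$. Then $\mathcal S_1/\mathcal D_1\to0$ and $\mathcal D_2/\mathcal S_2\to0$. Hence $\tau_1^\pm=T_1+o(\epsilon)$ in probability. Up to an event of vanishing probability, $J=2$ exactly when $\mathcal S_2(T_1)|\mathcal N_2|^2>r^2$. ∎

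## 6. Discussion and conclusion

Theorem 1 replaces the two approximate one-mode thresholds of [1] by a proved law for the nonlinear model with any number of modes. Although a single noise drives all the modes, they receive asymptotically independent seeds.

Corollary 3 shows that neither the static thresholds nor the noiseless ramp determine which mode appears. In the instruments of Section 5.2, both select mode 1. Yet mode 2 emerges when $\epsilon\log(1/\nu)$ lies between $\kappa_-$ and $\kappa_+$. At a given very small noise level, this is a window of intermediate ramp rates.

The results have limits. They are asymptotic, and we have neither computed how small $\epsilon$ must be nor run simulations. They identify the first mode to reach a small level, not the periodic regime reached after saturation. Strong noise (Regime III of [1]) is not covered, nor are resonances that violate (H1). The limit $\gamma_0\to0$ is also excluded, because the eigenvalues there are no longer all non-real.

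## Appendix A. The competition index

By (H2), the function $a_n(\gamma)/(\gamma-\hat\gamma_n)$, or $-a_n$ if $\hat\gamma_n=\infty$, lies between two positive constants on $I$. The constants below depend only on these bounds, on $I$ and on $\hat\gamma_1-\gamma_0$. Directly from the definitions,

$$A_n(\gamma,s)+\psi_n(\gamma)\le\psi_n(s)\qquad(s\le\gamma).\tag{21}$$

**Lemma 2.** *With $y=\Gamma-\hat\gamma_1$, one has $\kappa\ge by^2$, and $\psi(s)\ge by(\Gamma-s)$ for $\hat\gamma_1\le s\le\Gamma$.*

*Proof.* First, $\kappa\ge B_1(\Gamma)\ge by^2$. For $\hat\gamma_1\le s\le\hat\gamma_n$ one has $-A_n(s,\gamma_0)\ge b$ and $B_n(s)=0$, so $\psi_n(s)\ge by^2$.

Now let $\hat\gamma_n\le s<\Gamma$. Then $\psi_n(s)=\psi_n(\hat\gamma_n)-B_n(s)$, and $\psi_n(\hat\gamma_n)\ge B_n(\Gamma)$. Hence

$$\psi_n(s)\ge\psi_n(\hat\gamma_n)\frac{A_n(\Gamma,s)}{B_n(\Gamma)}\ge by^2\,\frac{\Gamma-s}{\Gamma-\hat\gamma_n}\ge by(\Gamma-s).\qquad∎$$

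**Proposition 2.** *(i) Under (H2), $\rho$ is finite.*

*(ii) Let $\rho_0\ge1$. Then $\rho\le\rho_0$ if each mode satisfies one of the following:*

- *(a) $a_n\le a_1$ on $I$;*
- *(b) $a_n\le a_1$ up to some point $\ge\hat\gamma_1$ and $a_1\le a_n\le\rho_0a_1$ after it, and $A_n(s,\gamma_0)\ge\rho_0A_1(s,\gamma_0)$ for $s\le\hat\gamma_1$.*

*Proof.* (i) For $s\le\hat\gamma_1$, all $B_n(s)$ vanish and all $-A_n(s,\gamma_0)$ are comparable to $s-\gamma_0$. So $\psi_n(s)\le C\psi(s)$, and (21) gives (4).

For $s\ge\hat\gamma_1$, Lemma 2 gives $A_n(\gamma,s)\le Cy(\Gamma-s)\le C\psi(s)$. It remains to show that $\psi(\gamma)\le C\psi(s)$. The expression attaining the minimum $\psi(s)$ is non-increasing after $s$, unless it is $\alpha-A_{n'}(\cdot,\gamma_0)$ with $s<\hat\gamma_{n'}$. In that case $\psi(s)\ge b$ and $\psi(\gamma)\le\psi(s)+C$.

(ii) One has $\psi_n\ge\psi_1$ as long as $a_n\le a_1$ has held. For $s\le\hat\gamma_1$, therefore, $\psi(s)=\psi_1(s)$. By (21), the left side of (4) is at most $\psi_1(s)$ in case (a), and at most $\psi_n(s)\le\rho_0\psi_1(s)$ in case (b).

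For $s\ge\hat\gamma_1$, the minimum $\psi(s)$ is attained by a mode whose growth rate is at least $a_1$ after $s$. By (21), $A_1(\gamma,s)\le\psi(s)-\psi(\gamma)$. Since $A_n(\gamma,s)\le\rho_0A_1(\gamma,s)$ and $\psi(\gamma)\ge0$, (4) follows. ∎

## Appendix B. Instruments satisfying the assumptions

**One mode.** Here $\rho=1$. Take $\omega_1=1$ and $\theta=1$, and suppose that $|a|<1/\sqrt2$ on $D$, where $a=(F_1c-d_1)/2$. Writing $a=\sin\vartheta$ gives $|\vartheta|<\pi/4$ and $\lambda_{\pm1}=\pm ie^{\mp i\vartheta}$.

Thus $\lambda_1$ and $-\lambda_{-1}$ lie in the convex cone $\mathrm{Im}\,\lambda>|\mathrm{Re}\,\lambda|$. Up to sign, every $\Lambda$ in (H1) with $|k|\le2$ is a non-negative, non-zero combination of these two. So (H1) holds with $q=2$.

The parameters of [1] give $a=0.06(3\gamma-1)/\sqrt\gamma-0.01$. For $I=[0.02,1]$ one has $0.02\le|\gamma|\le1$ on $D$, and hence $|a|\le0.46$. Since $a'>0$ and $a$ changes sign in $I$, (H2) holds too.

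**Weak coupling.** Let $F_l=hf_l$ and $d_l=hf_l\,c(\gamma_l^\circ)$, with $\gamma_l^\circ\ge1/3$. Suppose that no $\gamma_l^\circ$ equals $\gamma_f$ and that the smallest lies inside $I$. As $h\to0$, the eigenvalues are

$$\pm i\omega_l+\tfrac h2f_l\big(c(\gamma)-c(\gamma_l^\circ)\big)+O(h^2),$$

uniformly near $D$, and hence also in $C^1(I)$. Since $c'>0$, (H2) holds for small $h$, and so does (H1) with $q=1$.

The index $\rho$ is unchanged when all $a_n$ are divided by $h$. The proof of Proposition 2(i) therefore bounds it uniformly in $h$. Fix $q\ge2$ above this bound. If the $\omega_l$ are rationally independent, every non-trivial $\Lambda$ tends to a non-zero imaginary constant. Then (H1)–(H3) hold for all small $h$.

**The situation of Section 5.2.** In this family take $N=2$, any distinct frequencies, and $f_1<f_2<\rho_0f_1$ with $\rho_0<2$. Choose $\gamma_1^\circ\in(1/3,\gamma_f)$. Choose $\gamma_0<\gamma_1^\circ$ close enough to it that $\int_{\gamma_0}^\gamma(c-c(\gamma_1^\circ))$ returns to zero inside $I$. Let $\gamma_2^\circ-\gamma_1^\circ>0$ be small. The limits of $a_n/h$ then have the following properties.

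- The function $a_2-a_1$ has positive derivative. It is negative at $\hat\gamma_1$ and vanishes shortly afterwards.
- The function $a_2-\rho_0a_1$ has negative derivative and is negative at $\hat\gamma_1$.
- The concave function $A_2(\cdot,\gamma_0)-\rho_0A_1(\cdot,\gamma_0)$ vanishes at $\gamma_0$ and is positive at $\hat\gamma_1$. It is therefore non-negative in between.
- One has $A_2(T,\gamma_0)=-\frac12f_2\big(c(\gamma_2^\circ)-c(\gamma_1^\circ)\big)(T-\gamma_0)<0$.
- The ratio $B_2(T)/B_1(T)$ is close to $f_2/f_1>1$.

These properties persist under small $C^1$ perturbations. For small $h$, Proposition 2(ii) thus gives $\rho<2$. So (H1)–(H3) hold with $q=1$, together with (20).
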